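\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\Exp{\mathrm{Exp}}
\def\w{\omega}
\def\dw{\check\omega}
\def\coal{\mathbf z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\rect}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{A short proof of the coalescence estimates\\ for the exponential corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

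\begin{abstract}
Sepp\"al\"ainen and Shen bounded from above and below the probabilities that two
semi-infinite geodesics of the exponential corner growth model coalesce unusually
early or unusually late. We give a short proof of all four bounds, and we remove the
logarithmic factor from their upper bound for late coalescence. The only inputs about
the model are the basic properties of the Busemann function in one direction at a
time. The main step is a lower bound on the conditional probability that all dual
geodesics avoid a given interval. It yields the lower bound for early coalescence
directly. Combined with Harris's inequality, it yields a recursion for the density of
surviving geodesics, and this gives the upper bound for late coalescence.
\end{abstract}

\tableofcontents

\section{Introduction}

In planar first- and last-passage percolation, optimal paths that head in the same
direction tend to merge. The rigorous study of this phenomenon for semi-infinite
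geodesics began with Newman \cite{New} and Licea and Newman \cite{LN}. It is best
understood in directed last-passage percolation (LPP) with i.i.d.\ exponential weights,
also called the exponential \emph{corner growth model}. There Ferrari and Pimentel
\cite{FP} and Coupier \cite{Cou} showed that in a fixed direction each vertex has
exactly one semi-infinite geodesic, and that any two of these coalesce.
Sepp\"al\"ainen \cite{Sep20} later derived the same facts from the stationary version
of the model.

Kardar--Parisi--Zhang scaling predicts that geodesics started at distance $k$ merge
after about $k^{3/2}$ steps. W\"uthrich \cite{Wut} obtained a lower bound with a nearly
optimal exponent in the Poisson model. Pimentel \cite{Pim} reached the exponent $3/2$
in the lower bound for exponential weights, through a duality between coalescence times
and exit points. Basu, Sarkar and Sly \cite{BSS} then used estimates from integrable
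probability to show that the chance of staying apart for $t$ steps has order
$kt^{-2/3}$. Related bounds for finite geodesics and for the geodesic tree are in
\cite{LZ,BBB}, and recent work \cite{GQX,RZ} connects coalescence in the directed
landscape with height covariances.

Sepp\"al\"ainen and Shen \cite{SS} treated both tails of the coalescence time with the
stationary model alone. They found matching cubic exponential bounds for fast
coalescence. For slow coalescence they recovered the result of \cite{BSS} up to a
logarithmic factor in the upper bound. Their proof uses the exit point bound of Emrah,
Janjigian and Sepp\"al\"ainen \cite{EJS}, the variance identity of \cite{BCS}, a change
of measure, and an independence property of Busemann functions in two different
directions \cite{FS,BBS}. The approach was extended to the inverse-gamma polymer in
\cite{RSS}.

\emph{The purpose of this paper is to prove all four bounds of \cite{SS} briefly, with
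no estimate about LPP taken from elsewhere.} The contributions are these.
\begin{enumerate}[(i)]\itemsep=1pt
\item The bounds for slow coalescence, without the logarithm (Theorem \ref{t:slow}). As
far as we know, the optimal order had not been obtained without integrable probability.
\item The bounds for fast coalescence, over the full range of parameters in \cite{SS}
(Theorem \ref{t:fast}).
\item A conditional exit point estimate (Theorem \ref{t:avoid}) that gives both of the
hard bounds. It replaces the variance computation, the change of measure for the lower
bound, and the joint law of two Busemann functions.
\end{enumerate}

Here is the idea behind (i). Start a geodesic from every vertex of an antidiagonal and
run them for $s$ steps. The survivors have some density $p(s)$, and they cut the current
antidiagonal into gaps. Call a gap flat if its length is $O(t^{2/3})$ and the centered
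Busemann function oscillates by $O(t^{1/3})$ on it. The other gaps have density
$O(t^{-2/3})$, simply because gaps do not overlap. Theorem \ref{t:avoid} shows that the
geodesics from the two ends of a flat interval meet within $t$ steps with probability
at least a constant $\kappa$. By Harris's inequality, the knowledge that the interval is
a gap can only help. Therefore
\[ p(s+t)\le(1-\kappa)\,p(s)+2\kappa\, t^{-2/3}, \]
and this forces $p(s)=O(s^{-2/3})$.

Several ingredients are borrowed. The duality is Pimentel's \cite{Pim}, in the Busemann
form of \cite{Sep20}. Theorem \ref{t:exit} and its proof are those of \cite{EJS}, based
on an identity of Rains \cite{Rai}; we only move the argument to an antidiagonal. See
\cite{Bha} for another proof of such a bound. Comparison with a stationary model at a
nearby parameter goes back to \cite{CG,BCS}, and was applied to the local behavior of
passage times in \cite{CP}. The lower bound for fast coalescence in \cite{SS} also
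raises the boundary weights on both sides of an interval. Averaging over translations
appears in \cite{BSS}, as does the use of the FKG inequality, there with barriers in the
bulk, to force coalescence with positive probability. What we believe to be new is the
conditional form of Theorem \ref{t:avoid} and the recursion built on it.

\subsubsection*{Organization of the paper}
Section \ref{s:main} states the results, and Section \ref{s:prelim} recalls the Busemann
function. Section \ref{s:exit} proves two exit point estimates. Section \ref{s:proofs}
turns them into the main theorems. Two elementary random walk lemmas are in the appendix.

\subsubsection*{Notation and conventions}
We order $\Z^2$ coordinatewise, write $e_1,e_2$ for the unit vectors, and put
$\rect{x,y}=\{z\in\Z^2:x\le z\le y\}$. The \emph{level} of $x=(x_1,x_2)$ is $x_1+x_2$ and
its \emph{position} is $x_1$. Intervals of positions are intervals of integers. The
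\emph{oscillation} of a function on an interval is its maximum minus its minimum there.
$\Exp(\lambda)$ is the exponential law with rate $\lambda$. The positive constants $c$
and $C$ depend only on the direction parameter $\rho$ and may change from line to line.

\section{Main results}\label{s:main}

\subsection{The model and its semi-infinite geodesics}

Let $\{\w_x\}_{x\in\Z^2}$ be i.i.d.\ $\Exp(1)$ weights. An up-right path takes steps
$e_1$ and $e_2$. For $x\le y$, let $G_{x,y}$ be the largest total weight of an up-right
path from $x$ to $y$, both endpoints included, and let $G_{x,y}=-\infty$ otherwise. An
infinite up-right path is a \emph{semi-infinite geodesic} if each of its finite segments
attains this maximum. For $\rho\in(0,1)$ and $N>0$ set
\[ \xi[\rho]=\bigl((1-\rho)^2,\rho^2\bigr),\qquad
   v_N=\bigl(\fl{N(1-\rho)^2},\fl{N\rho^2}\bigr). \]
A sequence $(x_n)$ is \emph{$\xi[\rho]$-directed} if $|x_n|_1\to\infty$ and
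$x_n/|x_n|_1\to\xi[\rho]/|\xi[\rho]|_1$.

\begin{theorem}[\cite{FP,Cou,Sep20}]\label{t:geod}
Let $\rho\in(0,1)$. Almost surely, exactly one $\xi[\rho]$-directed semi-infinite geodesic
starts from each vertex. Those from $x$ and $y$ have a first common vertex
$\coal^\rho(x,y)$, and they agree from there on.
\end{theorem}

From now on $\rho$ is fixed, and ``the geodesic from $x$'' means this path.

\subsection{Estimates for slow and fast coalescence}

\begin{theorem}\label{t:slow}
There are constants $C_1,C_2,N_0\in(0,\infty)$, depending only on $\rho$, such that for
$N\ge N_0$ and $N^{-2/3}\le\delta\le1$,
\[ C_1\delta\le
\P\bigl\{\coal^\rho(\fl{\delta N^{2/3}}e_1,\fl{\delta N^{2/3}}e_2)\notin\rect{0,v_N}\bigr\}
\le C_2\delta. \]
\end{theorem}

\begin{theorem}\label{t:fast}
There are constants $C_1,C_2,r_0,N_0\in(0,\infty)$, depending only on $\rho$, such that
for $N\ge N_0$ and $r_0\le r\le((1-\rho)^2\wedge\rho^2)N^{1/3}$,
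\[ e^{-C_1r^3}\le
\P\bigl\{\coal^\rho(\fl{rN^{2/3}}e_1,\fl{rN^{2/3}}e_2)\in\rect{0,v_N}\bigr\}
\le e^{-C_2r^3}. \]
\end{theorem}

Theorem \ref{t:fast} is \cite[Theorem 2.3]{SS}. Theorem \ref{t:slow} implies
\cite[Theorem 2.2]{SS}, where $\delta$ is small and the upper bound is
$C_2|\log\delta|^{2/3}\delta$.

\section{Preliminaries on the stationary model}\label{s:prelim}

\subsection{Busemann functions}

A \emph{down-right path} is a bi-infinite path $\gamma$ with steps $e_1$ and $-e_2$. A
vertex is \emph{above} $\gamma$ if it lies in $\gamma+j(e_1+e_2)$ for some $j\ge1$, and
\emph{below} $\gamma$ if this holds for some $j\le-1$. Apart from Theorem \ref{t:geod},
the following standard result is all that we quote about LPP. It is proved in
\cite[Section 4]{Sep18} and \cite[Lemma 4.1]{Sep20}, and we state it in the
parametrization of \cite{SS}. Part (iii) is known as the Burke property.

\begin{theorem}\label{t:buse}
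For each $\rho\in(0,1)$ there is a process $\{B_{x,y}\}_{x,y\in\Z^2}$ with these
properties.
\begin{enumerate}[{\rm(i)}]\itemsep=1pt
\item Almost surely, $B_{x,y}=\lim_n(G_{x,x_n}-G_{y,x_n})$ for all $x,y$ and every
$\xi[\rho]$-directed sequence $(x_n)$.
\item A $\xi[\rho]$-directed geodesic at $x$ steps to $x+e_1$ if
$B_{x,x+e_1}\le B_{x,x+e_2}$, and to $x+e_2$ otherwise.
\item Put $\dw_x=B_{x-e_1,x}\wedge B_{x-e_2,x}$, and fix a down-right path $\gamma$. The
increments of $B$ along the edges of $\gamma$, the $\w_x$ with $x$ below $\gamma$, and
the $\dw_x$ with $x$ above $\gamma$ are mutually independent. Their laws are
$B_{x,x+e_1}\sim\Exp(1-\rho)$, $B_{x,x+e_2}\sim\Exp(\rho)$ and $\w_x,\dw_x\sim\Exp(1)$.
\end{enumerate}
\end{theorem}

By (i), the law of $(\w,B)$ is translation invariant, and $B_{x,y}=h(y)-h(x)$ where
$h(x)=B_{0,x}$. This function satisfies two recursions:
\begin{align}
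h(x)&=\min\{h(x+e_1),h(x+e_2)\}-\w_x,\label{fwd}\\
h(x)&=\max\{h(x-e_1),h(x-e_2)\}+\dw_x.\label{bwd}
\end{align}
The first is the limit of $G_{x,y}=\w_x+\max\{G_{x+e_1,y},G_{x+e_2,y}\}$, and the second
is the definition of $\dw_x$. By (ii), geodesics follow the minimizer in \eqref{fwd}.
Ties in these recursions, and in the maxima over positions below, have probability zero
and will be ignored.

Write $S(i)=h(i,-i)$ and $X_i=S(i)-S(i-1)$. For $\lambda\in(0,1)$ let
\[ f_\lambda(x)=\lambda(1-\lambda)e^{\lambda x-x^+},\qquad
   \mu(\lambda)=\frac1{1-\lambda}-\frac1\lambda . \]
These are the density and the mean of an $\Exp(1-\lambda)$ variable minus an independent
$\Exp(\lambda)$ variable.

\begin{lemma}\label{l:indep}
The $X_i$, the $\w_x$ on negative levels, and the $\dw_x$ on positive levels are mutually
independent, and each $X_i$ has density $f_\rho$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t:buse}(iii) to the staircase that alternates between levels $0$ and
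$1$. The two staircase edges at $x=(i,1-i)$ carry $I=B_{x-e_1,x}$ and $J=B_{x-e_2,x}$.
We have $X_i=I-J$ and $\dw_x=I\wedge J$. The difference and the minimum of two
independent exponential variables are independent.
\end{proof}

\subsection{Stationary last-passage percolation from a line}

Let $z$ be a vertex on a level $t\ge1$. Let $L(i,z)$ be the largest $\dw$-weight of an
up-right path from $(i,-i)$ to $z$, not counting the first vertex. It is $-\infty$ unless
$z_1-t\le i\le z_1$. Iterating \eqref{bwd} gives
\begin{equation}\label{var}
h(z)=\max_i\,\{S(i)+L(i,z)\}.
\end{equation}
The maximizing $i$ is the \emph{exit point} $Z(z)$.

We also consider \eqref{var} under the law $\P^\lambda$, for which $S$ is a two-sided
random walk with $S(0)=0$ and step density $f_\lambda$, independent of the i.i.d.\
$\Exp(1)$ weights $\dw$. By Lemma \ref{l:indep}, this is the law that arises from Theorem
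\ref{t:buse} with $\lambda$ in place of $\rho$. Part (iii), used along a vertical
segment, therefore shows that
\begin{equation}\label{gamma}
\text{under $\P^\lambda$, \ $h(z)-S(z_1)$ is a sum of $t$ independent $\Exp(\lambda)$
variables.}
\end{equation}
The proportion of $e_1$ steps in direction $\xi[\lambda]$ is
\[ \alpha(\lambda)=\frac{(1-\lambda)^2}{(1-\lambda)^2+\lambda^2},\qquad\text{and}\qquad
\alpha'(\lambda)=-\frac{2\lambda(1-\lambda)}{((1-\lambda)^2+\lambda^2)^2}\in[-2,0). \]

\section{Exit point estimates}\label{s:exit}

The first estimate locates a single exit point. The argument is due to \cite{EJS}, and
we give it in full.

\begin{theorem}\label{t:exit}
For $\lambda\in(0,1)$, $u>0$ and $z$ on level $t\ge1$,
\[ \P^\lambda\bigl\{|Z(z)-z_1+t\alpha(\lambda)|\ge u\bigr\}\le2e^{-u^3/(32t^2)}. \]
\end{theorem}

\begin{proof}
The law of $D=z_1-Z(z)\in[0,t]$ does not depend on $z_1$. Exchanging the two coordinates
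replaces $\lambda$ by $1-\lambda$ and $D$ by $t-D$, and
$\alpha(1-\lambda)=1-\alpha(\lambda)$. So it is enough to prove
$\P^\lambda\{D\le m\}\le e^{-u^3/(32t^2)}$ for integers $m\ge0$ with
$u=t\alpha(\lambda)-m>0$. Take $z=(m,n)$ with $n=t-m$. The event is then $\{Z(z)\ge0\}$.

Couple the walks $S^\eta$, $0<\eta<1$, by giving them the steps
$Y_i/(1-\eta)-Y_i'/\eta$, where the $Y_i,Y_i'$ are i.i.d.\ $\Exp(1)$. Define
\[ H_-^\eta=\max_{i\le0}\{S^\eta(i)+L(i,z)\},\qquad
   H_+^\zeta=\max_{i\ge0}\{S^\zeta(i)+L(i,z)\},\qquad
   H^{\eta,\zeta}=H_-^\eta\vee H_+^\zeta . \]
The steps increase with the parameter. Hence $H_-^\eta$ is nonincreasing in $\eta$ and
$H_+^\zeta$ is nondecreasing in $\zeta$. The function $e^{(\eta-\zeta)x}f_\zeta(x)$ is a
constant multiple of $f_\eta(x)$, so the factor $e^{(\eta-\zeta)S^\zeta(m)}$ changes the
parameter of steps $1,\dots,m$ from $\zeta$ to $\eta$. With \eqref{gamma} this gives
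Rains's identity
\begin{equation}\label{rains}
\E\,e^{(\eta-\zeta)H^{\eta,\zeta}}
=\Bigl(\frac{\zeta(1-\zeta)}{\eta(1-\eta)}\Bigr)^{m}\E^\eta e^{(\eta-\zeta)(h(z)-S(m))}
=\Bigl(\frac{\zeta(1-\zeta)}{\eta(1-\eta)}\Bigr)^{m}\Bigl(\frac\eta\zeta\Bigr)^{t}
=e^{\Phi(\eta)-\Phi(\zeta)},
\end{equation}
where $\Phi(x)=n\log x-m\log(1-x)$.

Let $\theta=u/(8t)$. Since $u\le t\alpha(\lambda)\le2t(1-\lambda)$, we have
$\lambda+2\theta<1$. On the event $\{Z(z)\ge0\}$,
\[ H_+^{\lambda+\theta}\ge H_+^\lambda\ge H_-^\lambda\ge H_-^{\lambda+2\theta},
\qquad\text{and so}\qquad
H^{\lambda+2\theta,\lambda+\theta}=H^{\lambda,\lambda+\theta}. \]
By the Cauchy--Schwarz inequality and \eqref{rains},
\[ \P^\lambda\{Z(z)\ge0\}
\le\E\,e^{\frac\theta2(H^{\lambda+2\theta,\lambda+\theta}-H^{\lambda,\lambda+\theta})}
\le e^{\frac12[\Phi(\lambda+2\theta)-2\Phi(\lambda+\theta)+\Phi(\lambda)]}. \]
For $x\in[\lambda,\lambda+2\theta]$ we have $t\alpha(x)\ge t\alpha(\lambda)-4t\theta=m+u/2$.
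Hence
\[ \Phi''(x)=\bigl(m-t\alpha(x)\bigr)\bigl(x^{-2}+(1-x)^{-2}\bigr)\le-4u, \]
and the last exponent is at most $-2u\theta^2=-u^3/(32t^2)$.
\end{proof}

The second estimate concerns all exit points from a level at once. Return to the
parameter $\rho$. Let $W(i)=S(i)-\mu(\rho)i$ be the centered walk, and let $\sigma^2$ be
the variance of its steps. For $a<b$, call $[a,b]$ \emph{$k$-flat} if $b-a\le k$ and the
oscillation of $W$ on $[a,b]$ is at most $3\sigma\sqrt k$. This depends only on
$\cF_{a,b}$, the $\sigma$-algebra generated by $X_{a+1},\dots,X_b$. Define the event
\[ \cN_t[a,b]=\{Z(z)\notin[a,b]\text{ for every $z$ on level $t$}\}. \]

\begin{theorem}\label{t:avoid}
There are $\varepsilon\in(0,1)$ and $C$, depending only on $\rho$, such that for positive
integers $k,t$ with $t^{2/3}\le k\le\varepsilon t$ and all $a<b$,
\[ \P\bigl(\cN_t[a,b]\bigm|\cF_{a,b}\bigr)\ge e^{-Ck^3/t^2}
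\qquad\text{on the event that $[a,b]$ is $k$-flat.} \]
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray] (-5.5,0)--(5.5,0) node[right,black]{\small level $0$};
\draw[gray] (-5.5,3)--(5.5,3) node[right,black]{\small level $t$};
\draw[line width=1.3mm,lightgray] (-5,0)--(-1.8,0);
\draw[line width=1.3mm,lightgray] (1.8,0)--(5,0);
\draw[line width=1.3mm] (0,0)--(0.8,0);
\draw[thick] (-3,0)--(-2.4,0.9)--(-1.3,1.5)--(-0.9,2.3)--(0,3);
\draw[thick] (3,0)--(2.5,0.8)--(1.4,1.5)--(0.9,2.3)--(0,3);
\draw[very thick,dotted] (0.4,0)--(0.7,0.9)--(1.4,1.5)--(2.2,2.1)--(2.6,3);
\fill (1.4,1.5) circle (2pt);
\node[above] at (0,3) {$z$};
\node[above] at (2.6,3) {$z'$};
\node[below] at (-3,-0.05) {$y_-$};
\node[below] at (3,-0.05) {$y_+$};
\node[below] at (0.4,-0.05) {$[0,b]$};
\node[above] at (-4.4,0.05) {$K_-$};
\node[above] at (4.4,0.05) {$K_+$};
\end{tikzpicture}
\caption{\small The proof of Theorem \ref{t:avoid}, with levels drawn horizontally. A
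path from $[0,b]$ to level $t$ (dotted) must meet one of the two solid paths.}
\label{f:avoid}
\end{figure}

\begin{proof}
By translation take $a=0$. Let $z$ be the vertex on level $t$ with
$z_1=\fl{t\alpha(\rho)}$, and put
\[ u=k^2/t\ge\sqrt k,\qquad \bar L(i)=L(i,z)+\mu(\rho)i,\qquad
   K_+=[2k,12k],\qquad K_-=-K_+. \]
Thus $S(i)+L(i,z)=W(i)+\bar L(i)$. We will find a point in each of $K_+$ and $K_-$ where
this sum is larger than anywhere in $[0,b]$. Planarity then takes care of all the other
endpoints (Figure \ref{f:avoid}).

\smallskip\noindent\emph{Step 1: the bulk.}
We claim that for a large enough constant $A$, the event
\[ \cA=\Bigl\{\max_{K_+}\bar L\wedge\max_{K_-}\bar L\ \ge\ \max_{[0,k]}\bar L-Au\Bigr\} \]
has probability at least $1/2$. This event depends only on the weights $\dw$ on positive
levels.

Define $\lambda_\pm$ by $t\alpha(\lambda_\pm)=z_1\mp7k$. If $\varepsilon$ is small, then
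$\lambda_\pm$ exist, lie in a fixed compact subset of $(0,1)$, and satisfy
$|\lambda_\pm-\rho|\le Ck/t$. Let $S^\pm$ be auxiliary walks with step densities
$f_{\lambda_\pm}$, independent of $\dw$, and let $Z^\pm$ maximize $S^\pm(i)+L(i,z)$. By
Theorem \ref{t:exit}, for each sign,
\[ \P\{Z^\pm\notin K_\pm\}\le\P\{|Z^\pm\mp7k|\ge5k\}\le2e^{-125/32}<1/8. \]
Put $W^\pm(i)=S^\pm(i)-\mu(\rho)i$. For $|i|\le12k$ its mean is at most $Cu$ in absolute
value. By Kolmogorov's inequality and $\sqrt k\le u$, we can choose $A$ so that, for each
sign, $\max_{|i|\le12k}|W^\pm(i)|\le Au/2$ with probability at least $7/8$. With
probability at least $1/2$ none of these four conditions fails. In that case
$Z^\pm\in K_\pm$, and for $i\in[0,k]$ the maximality of $Z^\pm$ gives
\[ \bar L(Z^\pm)\ge\bar L(i)+W^\pm(i)-W^\pm(Z^\pm)\ge\bar L(i)-Au. \]
This proves the claim.

\smallskip\noindent\emph{Step 2: the boundary.}
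Define
\[ \cB_+=\Bigl\{\min_{K_+}W>W(b)+(A+3\sigma)u\Bigr\},\qquad
   \cB_-=\Bigl\{\min_{K_-}W>W(0)+(A+3\sigma)u\Bigr\}. \]
We may assume $b\le k$. Then the points of $K_+$ are between $k$ and $12k$ steps from
$b$, and those of $K_-$ are between $k$ and $12k$ steps from $0$. By Lemma \ref{l:high},
each of the two events has probability at least $e^{-Ck^3/t^2}$. The events $\cA$,
$\cB_+$, $\cB_-$ and the $\sigma$-algebra $\cF_{0,b}$ are mutually independent. Since
$k^3/t^2\ge1$,
\[ \P(\cA\cap\cB_+\cap\cB_-\mid\cF_{0,b})\ge e^{-Ck^3/t^2}. \]

\smallskip\noindent\emph{Step 3: planarity.}
Suppose that $\cA\cap\cB_+\cap\cB_-$ occurs and that $[0,b]$ is $k$-flat. Let $y_\pm$
maximize $\bar L$ over $K_\pm$. For $i\in[0,b]$ we have $W(y_\pm)>W(i)+Au$ and
$\bar L(y_\pm)\ge\bar L(i)-Au$. Therefore
\begin{equation}\label{beat}
S(y_\pm)+L(y_\pm,z)>S(i)+L(i,z)\qquad\text{for all }i\in[0,b].
\end{equation}
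Suppose that $Z(z')=i\in[0,b]$ for some $z'$ on level $t$, say with $z_1'\ge z_1$. The
optimal path for $L(i,z')$ starts to the left of the optimal path for $L(y_+,z)$ and ends
weakly to its right, so the two share a vertex. Exchanging their parts after that vertex
gives
\[ L(y_+,z')+L(i,z)\ge L(y_+,z)+L(i,z'). \]
With \eqref{beat} this yields $S(y_+)+L(y_+,z')>S(i)+L(i,z')$, which contradicts
$Z(z')=i$. If $z_1'<z_1$, use $y_-$ in the same way. Hence $\cN_t[0,b]$ occurs.
\end{proof}

\section{Duality and proofs of the main theorems}\label{s:proofs}

The \emph{dual geodesic} from $z$ moves down and to the left, always following the
maximizer in \eqref{bwd}. It is optimal in \eqref{var}, so it reaches level $0$ at
position $Z(z)$. For $a<b$, let $T(a,b)$ be the number of steps until the geodesics from
$(a,-a)$ and $(b,-b)$ meet, and put $T_k=T(0,k)$. The next lemma is the part of
Pimentel's duality that we need.

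\begin{lemma}\label{l:dual}
Let $a<b$ and $t\ge1$. If $\cN_t[a,b]$ occurs, then $T(a,b)<t$. If $a<Z(z)<b$ for some
$z$ on level $t$, then $T(a,b)\ge t$.
\end{lemma}

\begin{proof}
Let $\phi_s(i)\in\{i,i+1\}$ be the next position of the geodesic at position $i$ on level
$s$. Let $\psi_s(j)\in\{j-1,j\}$ be the next position of the dual geodesic at position
$j$ on level $s+2$. The geodesic at $x$ and the dual geodesic at $x+e_1+e_2$ both choose
between $x+e_1$ and $x+e_2$, and they choose differently. Thus $\phi_s(i)=i+1$ exactly
when $\psi_s(i+1)=i$. It follows that
\[ \phi_s(i)\ge j\iff\psi_s(j)\le i\qquad\text{for all }i,j, \]
because both sides hold when $j\le i$ and both fail when $j\ge i+2$. The same equivalence
then holds for $\phi=\phi_{t-2}\circ\dots\circ\phi_0$ and
$\psi=\psi_0\circ\dots\circ\psi_{t-2}$.

Now $T(a,b)\ge t$ means that $\phi(a)<j\le\phi(b)$ for some $j$. Equivalently,
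$a<\psi(j)\le b$ for some $j$. In words, some dual geodesic from level $t$ crosses level
$1$ in $[a+1,b]$. Its next step lowers the position by $0$ or $1$, which gives both
assertions.
\end{proof}

\begin{proposition}\label{p:fast}
For positive integers $k$ and $t$,
\begin{align}
\P\{T_k\le t\}&\le2e^{-ck^3/t^2},\label{fastub}\\
\P\{T_k\le t\}&\ge e^{-Ck^3/t^2}\qquad\text{if }t^{2/3}\le k\le t.\label{fastlb}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{fastub} we may assume $k\ge2$, by taking $c\le\log2$. Choose $z$ on level
$t+1$ such that $z_1-(t+1)\alpha(\rho)$ is within $1/2$ of $k/2$. If $T_k\le t$, then
Lemma \ref{l:dual} shows that $Z(z)\le0$ or $Z(z)\ge k$. Apply Theorem \ref{t:exit} with
$u=k/4$.

For \eqref{fastlb}, first let $k\le\varepsilon t$. By Lemma \ref{l:count}, the interval
$[0,k]$ is $k$-flat with probability at least $1/2$. Lemma \ref{l:dual} and Theorem
\ref{t:avoid} give $\P\{T_k\le t\}\ge\P(\cN_t[0,k])\ge\frac12e^{-Ck^3/t^2}$. The factor
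$\frac12$ can be absorbed because $k^3/t^2\ge1$.

If $\varepsilon t<k\le t$, then $k\le\varepsilon^{-2}k^3/t^2$, so it suffices to show
$\P\{T_k\le k\}\ge e^{-Ck}$. Translate the starting points to $(0,k)$ and $(k,0)$, and
require that
\[ B_{(i-1,k+1),(i,k+1)}<1<\w_{(i,k)}\quad\text{and}\quad
   B_{(k+1,i-1),(k+1,i)}<1<\w_{(k,i)}\qquad\text{for }1\le i\le k. \]
This has probability at least $e^{-Ck}$, by Theorem \ref{t:buse}(iii) for the down-right
path whose only corner is $(k+1,k+1)$. On this event \eqref{fwd} gives
$h(i,k)\le h(i,k+1)-\w_{(i,k)}<h(i-1,k+1)$ for $1\le i\le k$. So the geodesic from
$(0,k)$ runs straight to $(k,k)$. By symmetry, so does the geodesic from $(k,0)$.
\end{proof}

\begin{proposition}\label{p:slow}
For positive integers $k$ and $t$,
\begin{align}
\P\{T_k>t\}&\le Ckt^{-2/3},\label{slowub}\\
\P\{T_k>t\}&\ge ckt^{-2/3}\qquad\text{if }k\le t^{2/3}.\label{slowlb}
\end{align}
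\end{proposition}

\begin{proof}
Since $T_{jk}\le\max_{0\le i<j}T(ik,(i+1)k)$, translation invariance gives
\begin{equation}\label{subadd}
\P\{T_{jk}>t\}\le j\,\P\{T_k>t\}.
\end{equation}
By \eqref{fastub} there is a constant $R\ge1$ such that the left side is at least $1/2$
when $jk\ge Rt^{2/3}$. Taking $j=\ce{Rt^{2/3}/k}\le2Rt^{2/3}/k$ proves \eqref{slowlb}.

Put $p(t)=\P\{T_1>t\}$. By \eqref{subadd}, the bound \eqref{slowub} reduces to
$p(t)\le Ct^{-2/3}$. We show that there are constants $\kappa\in(0,1)$ and $t_0$ such that
\begin{equation}\label{rec}
p(s+t)\le(1-\kappa)p(s)+2\kappa t^{-2/3}\qquad\text{for }s\ge1,\ t\ge t_0.
\end{equation}
Let $\ell=\ce{t^{2/3}}$, and choose $t_0$ so that $\ell\le\varepsilon t$. Then
$\ell^3/t^2\le8$, so Theorem \ref{t:avoid} provides a constant $\kappa\in(0,1)$ such that
$\P(\cN_t[a,b]\mid\cF_{a,b})\ge\kappa$ whenever $[a,b]$ is $\ell$-flat.

Let $\Pi(i)$ be the position on level $0$ of the geodesic that starts at position $i$ on
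level $-s$. The map $\Pi$ is nondecreasing. For $a<b$ put
$\cE_{a,b}=\{\Pi(0)=a,\ \Pi(1)=b\}$. These events are disjoint, and their union has
probability $p(s)$. By Lemma \ref{l:dual},
\begin{equation}\label{loss}
p(s)-p(s+t)\ge\sum_{a<b}\P\bigl(\cE_{a,b}\cap\cN_t[a,b]\bigr).
\end{equation}

\smallskip\noindent\emph{Step 1: the past only helps.}
Iterating \eqref{fwd} from the starting vertex $x=(i,-s-i)$ shows that $\Pi(i)$ maximizes
\begin{equation}\label{past}
j\longmapsto\bigl(G_{x,(j,-j)}-\w_{(j,-j)}\bigr)-S(j).
\end{equation}
The term in parentheses depends only on the weights $\w$ on negative levels.

Condition on $\cF_{a,b}$, and consider the independent variables $X_j$ for $j>b$ and
$-X_j$ for $j\le a$. Increasing any of them leaves $S-S(a)$ unchanged on $[a,b]$ and can
only raise it elsewhere. This preserves $\cE_{a,b}$, because $S$ enters \eqref{past} with
a minus sign and both maximizers lie in $[a,b]$. It also preserves $\cN_t[a,b]$, because
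$S$ enters \eqref{var} with a plus sign and all maximizers lie outside $[a,b]$.

Apart from the $X_j$, the first event involves only $\w$ on negative levels and the second
only $\dw$ on positive levels. By Lemma \ref{l:indep} the two events are conditionally
independent given $S$, and we have just seen that their conditional probabilities are
nondecreasing in the variables above. Each depends on finitely many of them. Harris's
inequality \cite{Har,EPW} states that bounded nondecreasing functions of independent real
random variables are nonnegatively correlated. Hence
\[ \P\bigl(\cE_{a,b}\cap\cN_t[a,b]\bigm|\cF_{a,b}\bigr)
\ge\P(\cE_{a,b}\mid\cF_{a,b})\,\P(\cN_t[a,b]\mid\cF_{a,b}). \]
Taking expectations and summing in \eqref{loss} gives
\begin{equation}\label{loss2}
p(s)-p(s+t)\ge\kappa\sum_{a<b}\P\bigl(\cE_{a,b}\cap\{[a,b]\text{ is $\ell$-flat}\}\bigr)
=\kappa\,\bigl(p(s)-q\bigr),
\end{equation}
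where $q=\P\{\Pi(0)<\Pi(1)\text{ and }[\Pi(0),\Pi(1)]\text{ is not $\ell$-flat}\}$.

\smallskip\noindent\emph{Step 2: few gaps fail to be flat.}
A \emph{gap} is an interval $[\Pi(i),\Pi(i+1)]$ of positive length. Call it \emph{bad} if
it is not $\ell$-flat. Distinct gaps have no edge in common. By translation invariance,
the probability that a given position $a$ is the left endpoint of a bad gap equals
\[ \sum_i\P\{\Pi(i)=a,\ [\Pi(i),\Pi(i+1)]\text{ is a bad gap}\}
=\sum_i\P\{\Pi(0)=a-i,\ [\Pi(0),\Pi(1)]\text{ is a bad gap}\}=q. \]
So $\ell q$ is the expected number of bad gaps with left endpoint in $[0,\ell-1]$. At most
one of these extends beyond $\ell$. The others lie in $[0,\ell]$, so $W$ oscillates by
more than $3\sigma\sqrt\ell$ on each of them. By Lemma \ref{l:count} their expected number
is at most $1$. Thus $q\le2/\ell\le2t^{-2/3}$, and \eqref{loss2} gives \eqref{rec}.

\smallskip\noindent\emph{Step 3: iteration.}
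For large $n$, apply \eqref{rec} with $t=\fl{\kappa n}$ and $s=n-t$. Since
$(1-\kappa)n\le s<n$,
\[ n^{2/3}p(n)\le(1-\kappa)^{1/3}\,s^{2/3}p(s)+C. \]
By induction on $n$, the sequence $n^{2/3}p(n)$ is bounded.
\end{proof}

It remains to pass from the coalescence time to the rectangle $\rect{0,v_N}$. Put
$\beta=(1-\rho)^2\wedge\rho^2$ and $N_0=2/\beta$, so that $\fl{\beta N}\ge\beta N/2$ and
$\ce N\le2N$ for $N\ge N_0$. The geodesics from $ke_1$ and $ke_2$ meet at
$\coal=\coal^\rho(ke_1,ke_2)$ after $|\coal|_1-k$ steps, and this number has the law of
$T_k$. Both coordinates of $\coal$ are at least $k$, so both are at most $|\coal|_1-k$.
Also, both coordinates of $v_N$ are at least $\fl{\beta N}$, and $|v_N|_1\le N$. Therefore
\begin{equation}\label{box}
\P\{T_k\le\fl{\beta N}\}\le\P\bigl\{\coal^\rho(ke_1,ke_2)\in\rect{0,v_N}\bigr\}
\le\P\{T_k\le\ce N\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:slow}]
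Let $k=\fl{\delta N^{2/3}}$. Then $\frac12\delta N^{2/3}\le k\le\delta N^{2/3}\le\ce N^{2/3}$.
Take complements in \eqref{box}. The upper bound is \eqref{slowub} with $t=\fl{\beta N}$,
and the lower bound is \eqref{slowlb} with $t=\ce N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fast}]
Let $k=\fl{rN^{2/3}}$ with $2\le r\le\beta N^{1/3}$. Then
$N^{2/3}\le\frac12rN^{2/3}\le k\le\fl{\beta N}$. So \eqref{fastlb} applies with
$t=\fl{\beta N}$, and \eqref{box} gives the lower bound. By \eqref{box} and
\eqref{fastub} with $t=\ce N$, the probability is at most $2e^{-cr^3}$. This is at most
$e^{-cr^3/2}$ when $r\ge r_0$, for a large enough $r_0$.
\end{proof}

\appendix
\section{Appendix}

In both lemmas, $W$ is a random walk started at $0$ whose i.i.d.\ steps have mean zero and
variance $\sigma^2\in(0,\infty)$. The first is used in Theorem \ref{t:avoid}, for the
centered boundary walk read in either direction.

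\begin{lemma}\label{l:high}
Suppose that the steps are unbounded above, and let $A>0$. There is a constant $C$,
depending only on $A$ and the step law, such that for positive integers with
$t^{2/3}\le k\le t$,
\[ \P\{W(j)>Ak^2/t\text{ for all }j\in[k,12k]\}\ge e^{-Ck^3/t^2}. \]
\end{lemma}

\begin{proof}
Put $A'=A+5\sigma$. The number $p_0=\inf_{j\ge1}\P\{W(j)\ge A'\sqrt{2j}\}$ is positive,
because each term is positive and the terms have a positive limit by the central limit
theorem. Let $n=\ce{k^3/t^2}$, so that $n\le k$ and $n\le2k^3/t^2$. Split the first $k$
steps into $n$ blocks, each of length at least $\fl{k/n}\ge k/(2n)$. With probability at
least $p_0^n$, the walk gains at least $A'\sqrt{k/n}$ in every block. Then
$W(k)\ge A'\sqrt{kn}\ge A'k^2/t$. Independently, Kolmogorov's inequality shows that with
probability at least $1/2$ we have $|W(j)-W(k)|<5\sigma\sqrt k\le5\sigma k^2/t$ for all
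$j\in[k,12k]$.
\end{proof}

\begin{lemma}\label{l:count}
Let $\nu$ be the largest number of edge-disjoint subintervals of $[0,k]$ on each of which
$W$ oscillates by more than $3\sigma\sqrt k$. Then $\P\{\nu\ge1\}\le1/2$ and $\E\nu\le1$.
\end{lemma}

\begin{proof}
If $\nu\ge1$, then $\max_{[0,k]}|W|>\frac32\sigma\sqrt k$. By Kolmogorov's inequality this
has probability at most $4/9$. Let $\tau$ be the first time at which the oscillation of
$W$ on $[0,\tau]$ exceeds $3\sigma\sqrt k$. If $\nu\ge j+1$, then $\tau\le k$ and $j$ of the
intervals lie in $[\tau,\tau+k]$. The strong Markov property gives
$\P\{\nu\ge j+1\}\le\frac12\P\{\nu\ge j\}$. Hence $\E\nu\le\sum_{j\ge1}2^{-j}=1$.
\end{proof}

\end{document}
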